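\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathbb{F}}

\title[Weighted scalar curvature and positive mass]{Weighted scalar curvature and the positive mass theorem in fractional dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

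\begin{document}

\begin{abstract}
Almaraz, de Lima and Wang recently attached a mass to smooth metric measure spaces modeled on the half-space $\R^{n+1}_+$ with the measure $y^m\,dx\,dy$. They conjectured a positive mass theorem and a rigidity theorem for $-1<m<1$. We settle both conjectures. For every real $m>0$ and every $n\ge2$, we prove that nonnegative weighted scalar curvature implies nonnegative mass, and that only the half-space has mass zero. This holds for general asymptotically flat ends, for which we also show that the mass exists. For $-1<m<0$, both conjectures are false: there are examples of negative mass, and the half-space has compactly supported deformations whose weighted scalar curvature is nonnegative and not identically zero. Throughout, we regard a metric measure space as a compactification of an asymptotically hyperbolic metric. The weighted scalar curvature then combines the singular Yamabe equation with the eigenvalue equation of scattering theory.
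\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and formulation of the main results}\label{results}

Let $(X,g)$ be a connected Riemannian manifold of dimension $n+1\ge3$ with boundary $M$, and let $v\ge0$ be a defining function of $M$. Several basic curvature quantities belong to the family
\begin{equation}\label{Sm}
   S_m(g,v)=\scal_g-2m\frac{\Delta v}{v}+m(m-1)\frac{1-|dv|^2}{v^2},\qquad m\in\R .
\end{equation}
Here $\Delta$ is the non-positive Laplacian of $g$. For a positive integer $m$, \eqref{Sm} is the scalar curvature of the warped product $g+v^2g_{S^m}$, which has dimension $n+m+1$. For $m=-n$, it holds
$$
   v^2S_{-n}(g,v)=\scal_{v^{-2}g}+n(n+1),
$$
so that $S_{-n}=0$ is the singular Yamabe equation. For $m=1-2\gamma$, \eqref{Sm} is the weighted scalar curvature which Case and Chang \cite{CC} use to describe the fractional conformal Laplacian of order $2\gamma\in(0,2)$. We set
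$$
   a=n+m-1\qquad\text{and}\qquad d\mu=v^m\,dvol_g .
$$
Unless stated otherwise, $g$ and $v$ are smooth in the interior, and of class $C^2$ and $C^3$, respectively, up to $M$.

The \emph{model} is the closed half-space $\R^{n+1}_+=\{z=(x,y):y\ge0\}$ with the Euclidean metric $\delta$ and $v=y$. It satisfies $S_m=0$ for all $m$. We write $O'(|z|^t)$ for a term which is $O(|z|^t)$ and whose first derivatives are $O(|z|^{t-1})$. We call $(X,g,v)$ \emph{asymptotically flat of order} $\tau>0$ if the complement of a compact set is identified with $\{z\in\R^{n+1}_+:|z|>1\}$ in such a way that
$$
   g=\delta+e,\qquad v=y(1+\omega),\qquad e,\omega=O'(|z|^{-\tau}).
$$
It is \emph{asymptotically Schwarzschild} if $e=b|z|^{-a}\delta$ and $\omega=\frac b2|z|^{-a}$, up to terms $O'(|z|^{-a-\kappa})$, with $b\in\R$ and $\kappa>0$.

Almaraz, de Lima and Wang \cite{ALW} introduced a mass for asymptotically Schwarzschild spaces. For $m>0$, it is given by
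\begin{equation}\label{mass}
   \mass=\lim_{\rho\to\infty}\int_{|z|=\rho}y^m\Big(\Div e-d\tr e+\frac my\big(e(\partial_y,\cdot)-2\omega\,dy\big)-2m\,d\omega\Big)\Big(\frac z\rho\Big),
\end{equation}
where all operations are Euclidean. For $-1<m<1$, they proved that the mass is independent of the chart and equals a positive multiple of $b$. They also identified it with the constant term in the Green function of the fractional conformal Laplacian. The sign of that term is the subject of a conjecture of Kim, Musso and Wei \cite{KMW}. This led them to the following two conjectures, for smooth $g$ and $v$.
\begin{itemize}
\item \cite[Conjecture 1.3]{ALW}. Let $-1<m<1$, and let $(X,g,v)$ be asymptotically Schwarzschild. Assume that $S_m$ is nonnegative and $\mu$-integrable, and that a modified mean curvature of the level sets $\{v=t\}$ satisfies corresponding conditions as $t\to0$. Then $\mass\ge0$. For $m\ne0$, equality holds only for the model.
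\item \cite[Conjecture 1.5]{ALW}. For $0<|m|<1$, the model has no nontrivial compactly supported deformation which satisfies these curvature conditions.
\end{itemize}
The case $m=0$ is the positive mass theorem for manifolds with non-compact boundary \cite{ABL}. The other cases were left open. Our main result is the following.

\begin{thm}\label{main}
Let $m>0$ and $n\ge2$. Assume that $(X,g,v)$ is asymptotically flat of order $\tau>a/2$, that $|dv|=1$ on $M$ and that $S_m\ge0$. Then the limit \eqref{mass} exists, it is finite iff $S_m\in L^1(\mu)$, and
$$
   \mass\ge0 .
$$
If $\mass=0$, then there is an isometry $(X,g)\to(\R^{n+1}_+,\delta)$ which carries $v$ to $y$.
\end{thm}

No spin structure or orientation is assumed, and no condition is imposed on the mean curvature of the level sets of $v$. Only first derivatives of $e$ and $\omega$ are required to decay. For $m<1$, even the existence of the limit \eqref{mass} was open for such ends \cite[Remark 1.6]{ALW}. We do not discuss its independence of the chart beyond the case treated in \cite{ALW}.

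The sign of $m$ is decisive.

\begin{thm}\label{counter}
Let $n\ge2$.
\begin{itemize}
\item[(i)] Let $-n<m<0$. There is a smooth pair $(g,v)$ on $\R^{n+1}_+$ which coincides with $(\delta,y)$ outside a compact subset of $\{y>0\}$, and which satisfies $S_m\ge0$ and $S_m\not\equiv0$.
\item[(ii)] Let $-1<m<0$ and $b<0$. There is a smooth asymptotically Schwarzschild pair $(g,v)$ on $\R^{n+1}_+$ with coefficient $b$ such that $S_m\ge0$, $S_m$ has compact support in $\{y>0\}$, and
\begin{equation}\label{bdry-small}
   |\Hess v|+\frac{\big|1-|dv|\big|}{v}\le Cv\,(1+|z|)^{-n-m-1}\qquad\text{for small } v .
\end{equation}
\end{itemize}
In both cases, $g$ is conformal to $\delta$.
\end{thm}

Part (i) fails at both ends of its range. For $m=0$, this follows from the positive mass theorem. For $m=-n$, it follows from the scalar curvature rigidity of hyperbolic space \cite{MinOo}. The two theorems give a complete answer to the above questions.

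\begin{cor}\label{conj}
Conjectures 1.3 and 1.5 of \cite{ALW} are true for every $m\in(0,1)$ and false for every $m\in(-1,0)$, in all dimensions $n\ge2$.
\end{cor}

Theorem \ref{main} also has a consequence in scattering theory \cite{GZ}. The conjecture in \cite{KMW} concerns Einstein metrics. For orders $2\gamma<1$, a bound on the scalar curvature suffices. In particular, the curvature hypothesis below is satisfied by singular Yamabe metrics, whose scattering operators define the extrinsic fractional conformal Laplacians \cite{CMY}.

\begin{cor}\label{green}
Let $0<\gamma<\frac12$, $s=\frac n2+\gamma$ and $a=n-2\gamma$. Let $g_+$ be a metric with $\scal_{g_+}\ge-n(n+1)$ on the interior of a compact connected manifold $\overline X$ of dimension $n+1$, and let $p\in\partial\overline X$. Let $u>0$ solve
$$
   \Delta_{g_+}u+s(n-s)u=0 .
$$
Assume that $v=u^{2/a}$ and $g=v^2g_+$ extend to $\overline X\setminus\{p\}$ as a $C^3$ defining function and a $C^2$ metric, with $|dv|=1$ on the boundary. Assume also that, in half-space coordinates centered at $p$,
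$$
   y^2g_+=\delta+O'(|z|^{a+\kappa})\quad\text{and}\quad u=y^{a/2}\big(|z|^{-a}+A+O'(|z|^\kappa)\big)
$$
as $z\to0$, for some $\kappa>0$. Then $A\ge0$, and $A=0$ only if $g_+$ is the metric of hyperbolic space.
\end{cor}

Theorem \ref{counter} shows that, for $\gamma>\frac12$, the sign of $A$ cannot be deduced from $S_m\ge0$ alone. We do not decide whether Corollary \ref{green} holds in that range.

Next, we describe the relation to earlier work. If $m$ is an integer and $g+v^2g_{S^m}$ closes up smoothly, Theorem \ref{main} is an instance of the classical positive mass theorem \cite{SY79a,Witten,SY22}. The weighted positive mass theorems in \cite{BO,CZ,LLS} concern weights which are positive and tend to a constant at infinity. Here the weight vanishes on $M$ and grows at infinity. Moreover, for $0<m<1$, the scalar curvature $m(m-1)$ of the formal fiber $S^m$ is negative.

Our change of compactification at infinity is in the spirit of Juhl's computation of the extrinsic Paneitz operator \cite{Juhl}; see also \cite{CMY}. There a metric with a defining function is treated as just one compactification of an asymptotically hyperbolic metric $g_+$. The scalar curvature condition and the eigenvalue equation are evaluated in a compactification whose defining function is a coordinate, and the result is carried back by conformal covariance. In our setting, $g_+=v^{-2}g$. Lemma \ref{bridge} expresses $S_m$ in terms of the same two equations. At infinity, passing to the compactification $y^2g_+$ makes the condition $|dv|=1$ linear. This removes the non-integrable terms which obstruct the usual treatment of the mass. The examples in Theorem \ref{counter} are obtained from conformal perturbations of the hyperbolic metric and an eigenfunction expansion.

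The sign of the mass comes from a different source. Following Lohkamp \cite{L99}, we compactify the end to a torus. We then study hypersurfaces with prescribed weighted mean curvature $m/v$, which are weighted versions of Gromov's $\mu$-bubbles \cite{G4}. The main observation is Lemma \ref{square}: for this choice, their stability inequality contains $S_m$ and $m$ times a square. To avoid singular sets, we replace these hypersurfaces by graphs which solve an equation with a capillary term. That regularization goes back to Schoen and Yau \cite{SY81}, and our barriers are in the spirit of \cite{AM}. Brendle and Wang \cite{BW} used a small fixed capillary term for a similar purpose. The only deep result used in the proofs is the width estimate for overtoric bands (Theorem \ref{width}). In high dimensions, it rests on \cite{SY22}. The oscillations in Section \ref{negative} are of the kind familiar from curvature $h$-principles \cite{L95}.

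The paper is arranged as follows. Section \ref{notation} collects the identities for $S_m$. Section \ref{bands} establishes an obstruction on compact bands. In Section \ref{end}, we prove that the mass exists and determine the effect of cutting off the end. Section \ref{ineq} contains the proof of the inequality $\mass\ge0$ in a quantitative form. In Section \ref{rigid}, we treat the case of equality and derive Corollary \ref{green}. Section \ref{negative} is devoted to Theorem \ref{counter}. In the Appendix, we compare our hypotheses with those of \cite{ALW} and prove Corollary \ref{conj}.

\section{Notation and basic identities}\label{notation}

We write
$$
   \Delta_mu=\Delta u+\frac mv\langle dv,du\rangle\qquad\text{and}\qquad c=\frac{4(n+m)}a\quad(a\ne0).
$$
Note that $c>4$ if $a>0$. The letter $C$ denotes constants which may change from line to line.

\begin{lem}\label{bridge}
Let $g_+=v^{-2}g$. Then
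\begin{equation}\label{bridge-1}
   v^2S_m=\scal_{g_+}+n(n+1)-2(n+m)\Big(\Delta_{g_+}\log v+n+\frac a2\big(|d\log v|^2_{g_+}-1\big)\Big).
\end{equation}
If $a\ne0$, $u=v^{a/2}$ and $s=n-a/2$, this reads
\begin{equation}\label{bridge-2}
   v^2S_m=\scal_{g_+}+n(n+1)-c\,u^{-1}\big(\Delta_{g_+}+s(n-s)\big)u .
\end{equation}
\end{lem}

\begin{proof}
The conformal transformation laws give
$$
   \scal_{g_+}=v^2\scal_g+2nv\Delta v-n(n+1)|dv|^2,\qquad \Delta_{g_+}=v^2\Delta-(n-1)v\langle dv,d\,\cdot\,\rangle .
$$
Hence the large bracket in \eqref{bridge-1} equals $v\Delta v+(n-\frac a2)(1-|dv|^2)$. Now \eqref{bridge-1} follows from $n(n+1)-(n+m)(2n-a)=m(m-1)$. The same bracket equals $\frac2au^{-1}(\Delta_{g_+}+s(n-s))u$.
\end{proof}

For $m=-n$ and $|dv|\equiv1$, the equation $S_m=0$ is the relation between scalar curvature and volume coefficients in \cite[Lemma 4.1]{Juhl}.

The metric $g_+$ does not change if $(g,v)$ is replaced by $(e^{2\beta}g,e^\beta v)$. Therefore, \eqref{bridge-1} implies
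\begin{equation}\label{CTL}
   e^{2\beta}S_m(e^{2\beta}g,e^\beta v)=S_m(g,v)-2(n+m)\Delta_m\beta-(n+m)a|d\beta|^2 .
\end{equation}
For a hypersurface in $\{v>0\}$ with unit normal $\eta$ and mean curvature $H=\Div\eta$, we set
\begin{equation}\label{Hpm}
   \cH_\pm=H+m\frac{\partial_\eta v\mp1}{v}.
\end{equation}
In the model, $\cH_+$ vanishes on the top of a horizontal slab and $\cH_-$ vanishes on its bottom, if $\eta$ points outward. Under the above change, $\cH_\pm$ becomes $e^{-\beta}(\cH_\pm+(n+m)\partial_\eta\beta)$. Thus, for $a\neq0$ and $e^\beta=u^{2/a}$, the transformed quantities are
\begin{equation}\label{CTL-u}
   \hat S_m=u^{-1-4/a}(-c\Delta_mu+S_mu),\qquad \hat\cH_\pm=u^{-1-2/a}\Big(\frac c2\partial_\eta u+\cH_\pm u\Big).
\end{equation}

In the next lemma, functions on $X$ are also regarded as functions on the Riemannian product $X\times\R$.

\begin{lem}\label{square}
Let $\phi=m\log v$ and $h=m/v$. For every unit tangent vector $\nu$ of $X\times\R$ at a point with $v>0$, it holds
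\begin{equation}\label{square-id}
   \scal_g-2\Delta\phi-|d\phi|^2+h^2+2\partial_\nu h=S_m+\frac m{v^2}|\nabla v-\nu|^2 .
\end{equation}
\end{lem}

\begin{proof}
The left-hand side equals
$$
   \scal_g-2m\frac{\Delta v}v+\frac{(2m-m^2)|dv|^2+m^2-2m\,\partial_\nu v}{v^2}.
$$
Subtracting \eqref{Sm} leaves $mv^{-2}(|dv|^2+1-2\partial_\nu v)$.
\end{proof}

Finally, let $\dot g$ be a symmetric $2$-tensor with compact support in the interior. For fixed $v$, the first variation of the total weighted scalar curvature is
\begin{equation}\label{first-var}
   \frac d{dt}\Big|_0\int S_m(g+t\dot g,v)\,v^m dvol_{g+t\dot g}
   =-\int\Big\langle\Ric-\frac mv\Hess v-\frac12S_mg,\dot g\Big\rangle\,d\mu ,
\end{equation}
where we integrate over a neighborhood of the support. Indeed, the integrand is $v^m\scal_g+m(m-1)v^{m-2}(1+|dv|^2)$, up to a divergence, and \eqref{first-var} follows from the usual variation formula for $\scal_g$.

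\section{Weighted scalar curvature on overtoric bands}\label{bands}

A \emph{band} is a compact connected oriented Riemannian manifold $V$ whose boundary is divided into two unions of components, $\partial_-V$ and $\partial_+V$. A band of dimension $N$ is \emph{overtoric} if there is a map $V\to T^{N-1}$ whose restriction to $\partial_+V$ has nonzero degree. In that case, both parts of the boundary are nonempty. We use the following result of Gromov \cite[Section 2]{G18}. In dimensions above eight, its proof relies on the work of Schoen and Yau \cite{SY22}.

\begin{theorem}\label{width}
For each $N$, there is a constant $C_N$ such that every overtoric band of dimension $N$ with $\scal\ge\sigma>0$ satisfies $\operatorname{dist}(\partial_-V,\partial_+V)\le C_N\sigma^{-1/2}$.
\end{theorem}

The aim of this section is to prove the following obstruction.

\begin{prop}\label{no-band}
Let $m>0$, and let $v>0$ be a smooth function on an overtoric band $V$ of dimension $n+1$. Then the inequalities
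$$
   S_m>0\ \text{ on }V,\qquad \cH_+>0\ \text{ on }\partial_+V,\qquad \cH_->0\ \text{ on }\partial_-V
$$
cannot hold simultaneously. Here $\cH_\pm$ refer to the outward normal.
\end{prop}

We first construct the graphs which replace $\mu$-bubbles. Let $\phi$ and $h$ be arbitrary smooth functions on a closed Riemannian manifold $\hat V$, and let $\lambda>0$. We write $\Div_\phi=e^{-\phi}\circ\Div\circ\,e^\phi$ and consider the equation
\begin{equation}\label{cap}
   \mathcal M(w):=\Div_\phi\Big(\frac{\nabla w}{\sqrt{1+|dw|^2}}\Big)=h+\lambda w .
\end{equation}
Let $\Gamma\subset\hat V\times\R$ be the graph of $w$, and set
$$
   \Theta=(1+|dw|^2)^{-1/2},\qquad \nu=\Theta\,(\nabla w,-1),\qquad \psi=\phi+\log\Theta .
$$

\begin{lem}\label{graph}
Equation \eqref{cap} has a smooth solution with $|\lambda w|\le\max|h|$. On its graph, it holds
\begin{equation}\label{graph-ineq}
\begin{split}
   \scal_\Gamma-2\Delta_\Gamma\psi-|\nabla^\Gamma\psi|^2
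   \ge{}&\scal_g-2\Delta\phi-|d\phi|^2\\
   &+(h+\lambda w)^2+2\partial_\nu h+|\nabla^\Gamma\log\Theta|^2 .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Let $w$ be a solution, let $\zeta$ be the coordinate on $\R$, and let $L$ and $H$ be the second fundamental form and the mean curvature of $\Gamma$ with respect to $\nu$. Then \eqref{cap} says that $H+\partial_\nu\phi=h+\lambda\zeta$ on $\Gamma$.

The flow of $Z=-\partial_\zeta$ preserves the metric and $\phi$, and hence it preserves $H+\partial_\nu\phi$. The normal component of $Z$ is $\Theta$. Its tangential part satisfies
$$
   Z^\top(h+\lambda\zeta)=-\Theta\,\partial_\nu h-\lambda(1-\Theta^2).
$$
Therefore, the variation formula for the weighted mean curvature gives
\begin{equation}\label{jacobi}
\begin{split}
   \Delta_\Gamma\Theta+\langle\nabla^\Gamma\phi,\nabla^\Gamma\Theta\rangle
   +\big(|L|^2+\Ric(\nu,\nu)-\Hess\phi(\nu,\nu)+\partial_\nu h\big)\Theta&\\
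   =-\lambda(1-\Theta^2)&.
\end{split}
\end{equation}
The maximum principle gives $|\lambda w|\le\max|h|$. At a minimum point of $\Theta$, \eqref{jacobi} yields $\lambda(1-\Theta^2)\le C\Theta$, where $C$ depends only on $g$, $\phi$ and $h$. This bounds $|dw|$. Both estimates are uniform if $h$ is replaced by $th$ with $0\le t\le1$. The linearization of \eqref{cap} is invertible since $\lambda>0$, and $w=0$ is a solution for $t=0$. So the continuity method, together with the De Giorgi--Nash and Schauder estimates, provides a smooth solution.

Now we divide \eqref{jacobi} by $\Theta$ and substitute the identities
\begin{align*}
   2\big(|L|^2+\Ric(\nu,\nu)\big)&=\scal_g-\scal_\Gamma+|L|^2+H^2,\\
   \Hess\phi(\nu,\nu)&=\Delta\phi-\Delta_\Gamma\phi-H\partial_\nu\phi .
\end{align*}
After dropping nonnegative terms, we obtain
\begin{align*}
   \scal_\Gamma-2\Delta_\Gamma\psi\ge{}&\scal_g-2\Delta\phi+H^2+2H\partial_\nu\phi+2\partial_\nu h\\
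   &+2|\nabla^\Gamma\log\Theta|^2+2\langle\nabla^\Gamma\phi,\nabla^\Gamma\log\Theta\rangle .
\end{align*}
Here $H^2+2H\partial_\nu\phi=(h+\lambda w)^2-(\partial_\nu\phi)^2$. Subtracting $|\nabla^\Gamma\psi|^2$ proves \eqref{graph-ineq}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{no-band}]
Assume that the three inequalities hold.

1. We embed $V$ in its double $\hat V$, and extend $g$, $\phi=m\log v$ and $h=m/v$ smoothly to $\hat V$. Near $\partial_\pm V$, let $t$ be the signed distance from $\partial V$, positive outside $V$. On $\partial_\pm V$, it holds $\Div_\phi\nabla t\mp h=\cH_\pm>0$. Hence there are $d>0$ and $0<\varepsilon<\frac12$ such that the two collars $|t|\le3d$ are disjoint and
\begin{equation}\label{collar}
   \Div_\phi\nabla t\mp h\ge3\varepsilon
\end{equation}
on them. We also choose $\varepsilon$ so small that $2\varepsilon\max_Vh\le\sigma$, where $2\sigma=\min_VS_m$.

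On $d<t<3d$, consider the function $w_0=\log\cos\big(\pi(t-2d)/2d\big)$. Both $w_0'(1+w_0'^2)^{-1/2}$ and its derivative are bounded. So there is a constant $\Lambda$ with $|\mathcal M(w_0)|\le\Lambda-1$. We modify $h$ outside $V$, lowering it on the collar of $\partial_+V$ and raising it on the collar of $\partial_-V$, so that $\pm h\le-\Lambda$ for $d\le t\le3d$. This preserves \eqref{collar}.

2. Let $w$ solve \eqref{cap}. We claim that, for all small $\lambda$,
\begin{equation}\label{separate}
   \pm\lambda w\ge\varepsilon\quad\text{on }\partial_\pm V .
\end{equation}
Since $-w$ solves \eqref{cap} for $-h$, it suffices to consider $\partial_+V$. We use the following comparison principle: if $\mathcal M(w')\ge h+\lambda w'$, then $w'-w$ has no positive interior maximum.

First, $w'=\lambda^{-1}+w_0$ satisfies this inequality on $d<t<3d$ and tends to $-\infty$ at both ends. Hence $\lambda w\ge1$ on $\{t=2d\}$. Next, we fix a smooth function $f$ on $[-2d,2d]$ with
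$$
   f'>0,\qquad f(-2d)\le-\max|h|,\qquad f(0)=\varepsilon,\qquad f(2d)=2\varepsilon .
$$
As $\lambda\to0$, the function $\mathcal M(f(t)/\lambda)$ converges uniformly to $\Div_\phi\nabla t$. By \eqref{collar}, it is at least $h+f(t)$ for small $\lambda$. Moreover, $f\le\lambda w$ for $t=\pm2d$. Thus $f\le\lambda w$ for $|t|\le2d$, and \eqref{separate} follows.

3. We fix an integer $\ell\ge m+1$. The warped product $g_\Gamma+e^{2\psi/\ell}g_{T^\ell}$ with a flat torus (compare \cite{FCS}) has scalar curvature
$$
   \scal_\Gamma-2\Delta_\Gamma\psi-\Big(1+\frac1\ell\Big)|\nabla^\Gamma\psi|^2 .
$$
Over $V$, the Cauchy--Schwarz inequality and $|\nabla^\Gamma v|\le|\nabla v-\nu|$ give
$$
   \frac1\ell|\nabla^\Gamma\psi|^2\le|\nabla^\Gamma\log\Theta|^2+\frac m{v^2}|\nabla v-\nu|^2 .
$$
By \eqref{graph-ineq} and \eqref{square-id}, the scalar curvature of the warped product over $V$ is therefore at least $S_m+2h\lambda w$. This is at least $\sigma$ wherever $|\lambda w|\le\varepsilon$.

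4. Choose $\varepsilon'\in(\varepsilon/2,\varepsilon)$ so that $\pm\varepsilon'$ are regular values of $\lambda w$. By \eqref{separate}, the set $B=V\cap\{|\lambda w|\le\varepsilon'\}$ lies in the interior of $V$, and $\partial_+B=V\cap\{\lambda w=\varepsilon'\}$ is homologous to $\partial_+V$. Hence some component of $B\times T^\ell$, with the warped product metric, is an overtoric band. Its scalar curvature is at least $\sigma$. Since $w$ is $1$-Lipschitz on $\Gamma$, its width is at least $\varepsilon/\lambda$. For small $\lambda$, this contradicts Theorem \ref{width}.
\end{proof}

\begin{rem}
For $n\le6$, one can work directly with a minimizer of $\int_{\partial\Omega}v^m-m\int_\Omega v^{m-1}$, which is smooth in these dimensions. The same computation applies with the first eigenfunction of the stability operator in place of $\Theta$. It leads to a contradiction with \cite{SY79b}.
\end{rem}

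\section{The mass of an asymptotically flat end}\label{end}

In Sections \ref{end}--\ref{rigid}, we assume that $m>0$, that $(X,g,v)$ is asymptotically flat of order $\tau>a/2$, and that $|dv|=1$ on $M$. The last condition implies that $|S_m|\le C/v$ on compact sets. In particular, $S_m$ is locally $\mu$-integrable.

On the end, we use the compactification $g_0=y^2g_+$ of $g_+=v^{-2}g$. We define $\beta$ and a symmetric matrix $k$ by
$$
   v=e^\beta y,\qquad g=e^{2\beta}g_0,\qquad g_0^{-1}=\delta-k .
$$
Then $k,\beta=O'(|z|^{-\tau})$. The condition $|dv|=1$ on $M$ is equivalent to the \emph{linear} condition $k_{yy}|_{y=0}=0$. Integrating along vertical lines where $y\le|z|/2$, we get
\begin{equation}\label{kyy}
   |k_{yy}|\le Cy|z|^{-\tau-1}
\end{equation}
for large $|z|$. We set
$$
   \U=\U(k,\beta)=\Div k-d\tr k+\frac myk(\partial_y,\cdot)-2(n+m)\,d\beta .
$$
The differences $e-k-2\beta\delta$ and $\omega-\beta$ are $O'(|z|^{-2\tau})$. Hence the integral in \eqref{mass} differs from
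$$
   \mass(\rho)=\int_{|z|=\rho}y^m\,\U(z/\rho)
$$
by $O(\rho^{a-2\tau})$, which tends to zero.

\begin{lem}\label{structure}
For large $|z|$, it holds
\begin{equation}\label{div-form}
   S_m\,d\mu=\big(\Div(y^m\U+y^m\V)+y^{m-1}\F\big)\,dz,\qquad |\V|+|\F|\le C|z|^{-2\tau-1}.
\end{equation}
Here $\V$ and $\F$ are universal functions of $y$ and the $1$-jet of $(k,\beta)$, and they vanish if this jet vanishes.
\end{lem}

\begin{proof}
By \eqref{Sm} and \eqref{CTL}, $S_m\,d\mu$ is the product of $e^{a\beta}y^m\,dvol_{g_0}$ with
\begin{align*}
   &\scal_{g_0}-\frac{2m}y\Delta_{g_0}y+m(m-1)\frac{k_{yy}}{y^2}\\
   &\qquad-2(n+m)\Big(\Delta_{g_0}\beta+\frac my\langle dy,d\beta\rangle_{g_0}\Big)-(n+m)a|d\beta|^2_{g_0}.
\end{align*}
With $q=(k,\beta)$, it thus has the form
$$
   y^m\Big(A_1(q)\partial^2q+A_2(q)(\partial q,\partial q)+y^{-1}A_3(q)\partial q+y^{-2}A_4(q)k_{yy}\Big)dz,
$$
where the coefficients $A_i$ are smooth. The part which is linear in $q$ is $y^m\,dz$ times
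$$
   \partial_i\partial_jk_{ij}-\Delta\tr k+\frac my\big(2\partial_ik_{iy}-\partial_y\tr k\big)+m(m-1)\frac{k_{yy}}{y^2}-2(n+m)\Big(\Delta\beta+\frac my\partial_y\beta\Big).
$$
This equals $\Div(y^m\U)\,dz$. Next, we write
$$
   y^m\big(A_1(q)-A_1(0)\big)\partial^2q=\Div(y^m\V)+O\big(y^m|\partial q|^2+y^{m-1}|q||\partial q|\big)
$$
with $|\V|\le C|q||\partial q|$. By \eqref{kyy} and $y\le|z|$, all remaining terms are $O(y^{m-1}|z|^{-2\tau-1})$.
\end{proof}

By \eqref{kyy}, the $y$-component of $\U+\V$ is locally bounded. Since $m>0$, the flux of $y^m(\U+\V)$ through $\{y=t\}$ locally tends to zero with $t$. Integration of \eqref{div-form} therefore gives
$$
   \mass(\rho')-\mass(\rho)=\int_{\rho<|z|<\rho'}S_m\,d\mu+O(\rho^{a-2\tau}),\qquad\rho<\rho'.
$$
If $S_m\ge0$ outside a compact set, it follows that $\mass=\lim\mass(\rho)$ exists in $(-\infty,\infty]$, and that it is finite iff $S_m\in L^1(\mu)$. This proves the first assertion of Theorem \ref{main}.

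Now we cut off the end. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and let $\chi_\rho=\chi(|z|/\rho)$. We extend $\chi_\rho$ by $1$ to the rest of $X$. For large $\rho$, let $(g_\rho,v_\rho)$ be the pair obtained by replacing $(k,\beta)$ with $(\chi_\rho k,\chi_\rho\beta)$. It is of class $C^2$, it equals the model for $|z|\ge2\rho$, and it still satisfies $|dv_\rho|=1$ on $M$. Let $\mu_\rho$ be its measure.

\begin{lem}\label{cutoff}
Assume that $\mass$ exists and is finite. Then
$$
   S_m(g_\rho,v_\rho)\,d\mu_\rho=\chi_\rho S_m\,d\mu+\big(\Div(y^mE)+y^{m-1}F\big)\,dz .
$$
Here the vector field $E$ and the function $F$ are supported in $\rho\le|z|\le2\rho$, and
$$
   |E|+|F|\le C\rho^{-\tau-1},\qquad \lim_{\rho\to\infty}\int y^{m-1}F\,dz=-\mass .
$$
\end{lem}

\begin{proof}
Lemma \ref{structure} applies to $(\chi_\rho k,\chi_\rho\beta)$ with constants independent of $\rho$. We denote the resulting terms by $\U_\rho$, $\V_\rho$ and $\F_\rho$, and set
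$$
   E=\U_\rho+\V_\rho-\chi_\rho(\U+\V),\qquad F=y\langle d\chi_\rho,\U+\V\rangle+\F_\rho-\chi_\rho\F .
$$
The singular term $\frac myk(\partial_y,\cdot)$ cancels in $\U_\rho-\chi_\rho\U$. Together with $|y\U|\le C|z|^{-\tau}$, this gives the bounds. Finally,
$$
   \int y^{m-1}F\,dz=\int_\rho^{2\rho}\rho^{-1}\chi'(r/\rho)\,\mass(r)\,dr+O(\rho^{a-2\tau}),
$$
and the right-hand side tends to $-\mass$.
\end{proof}

\section{Proof of the inequality in Theorem \ref{main}}\label{ineq}

For large $\rho$, we remove from $X$ the part of the end outside the box $[-3\rho,3\rho]^n\times[0,3\rho]$, and identify opposite vertical faces. The result is a compact manifold $Y$, which we equip with $(g_\rho,v_\rho)$. Its boundary consists of the top torus $\{y=3\rho\}$ and the zero set of $v_\rho$.

Let $H^1(Y)$ be the space of functions in $H^1_{loc}$ of the interior for which
$$
   \|u\|^2=\int_Y(|du|^2+u^2)\,d\mu_\rho
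$$
is finite. In a collar of $\{v_\rho=0\}$, we use $v_\rho$ as a coordinate. Integration along the collar lines and the Cauchy--Schwarz inequality give
\begin{equation}\label{trace}
   \int_{v_\rho=t}u^2\le C\,\vartheta(t)\int_{v_\rho\ge t}(|du|^2+u^2)\,d\mu_\rho,\qquad \vartheta(t)=1+\int_t^1r^{-m}dr,
\end{equation}
for small $t$. Since $m>0$, the function $t^{m-1}\vartheta(t)$ is integrable near $0$, and $t^m\vartheta(t)\to0$ as $t\to0$. In particular, the form
$$
   \cQ(u)=\int_Y\big(c|du|^2+S_m(g_\rho,v_\rho)u^2\big)\,d\mu_\rho
$$
is defined on $H^1(Y)$.

\begin{lem}\label{not-positive}
There is a nonzero $u\in H^1(Y)$ with $\cQ(u)\le0$.
\end{lem}

\begin{proof}
We drop the index $\rho$. For small $t>0$, the set $Y_t=\{v\ge t\}$ is a smooth compact connected manifold. Let $\partial_+Y_t$ be the top torus and $\partial_-Y_t=\{v=t\}$. We have $\cH_+=0$ on $\partial_+Y_t$. On $\partial_-Y_t$, the function $\cH_-=H+m(1-|dv|)/v$ is bounded independently of $t$. Set
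$$
   \cQ_t(u)=\int_{Y_t}\big(c|du|^2+S_mu^2\big)\,d\mu+2t^m\int_{\partial_-Y_t}\cH_-u^2 .
$$

We claim that $\cQ_t$ is not positive definite on $H^1(Y_t)$. Otherwise, a minimizer of $\cQ_t(u)$ subject to $\int_{Y_t}u^2\,d\mu+2\int_{\partial Y_t}v^mu^2=1$ is a smooth function $u>0$ with
$$
   -c\Delta_mu+S_mu=\lambda_1u,\qquad \frac c2\partial_\eta u+\cH_\pm u=\lambda_1u\ \text{ on }\partial_\pm Y_t,\qquad\lambda_1>0 .
$$
By \eqref{CTL-u}, the pair $(u^{4/a}g,u^{2/a}v)$ satisfies the three inequalities of Proposition \ref{no-band}. Let $\pi:T^n\to T^n$ be a map of degree one which sends the ball $|x|\le2\rho$ to a point. The map $(x,y)\mapsto\pi(x)$ on the flat part $\{|z|\ge2\rho\}$ extends by a constant to $Y_t$. So $Y_t$ is overtoric if it is orientable. If not, we pass to the orientation cover, use this map on one of the two lifts of the flat part, and extend it by a constant. In both cases, Proposition \ref{no-band} gives a contradiction.

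Thus, there are $t_j\to0$ and functions $u_j$ of norm one in $H^1(Y_{t_j})$ with $\cQ_{t_j}(u_j)\le0$. A subsequence converges to some $u\in H^1(Y)$, weakly in $H^1$ and strongly in $L^2$ on each $Y_t$. By \eqref{trace} and $|S_m|\le C/v$, the boundary term in $\cQ_{t_j}(u_j)$ tends to zero, and
$$
   \int_{Y_{t_j}}u_j^2\,d\mu\to\int_Yu^2\,d\mu,\qquad \int_{Y_{t_j}}S_mu_j^2\,d\mu\to\int_YS_mu^2\,d\mu .
$$
Hence $\cQ(u)\le0$. If $u$ were zero, then $\cQ_{t_j}(u_j)$ would tend to $c>0$.
\end{proof}

The next result gives $\mass\ge0$ for $W=0$. The general case is needed for rigidity.

\begin{prop}\label{quant}
Let $K$ be a compact subset of the interior of $X$. There are constants $\varepsilon_K,C_K>0$ with the following property. If $W$ is a continuous function supported in $K$, with $\|W\|_\infty\le\varepsilon_K$ and $S_m\ge W$ on $X$, then
\begin{equation}\label{quant-ineq}
   \mass\ge\int W\,d\mu-C_K\|W\|_\infty^2 .
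\end{equation}
The same constants serve for all metrics which agree with $g$ outside $K$ and are sufficiently $C^0$-close to $g$.
\end{prop}

\begin{proof}
We may assume that $\mass<\infty$. Let $B_r$ be the Euclidean ball with center $(0,2r)$ and radius $r/2$, and let $u_r$ be the mean value of $u\in H^1(Y)$ on $B_r$. We set
$$
   \bar u=u_\rho\qquad\text{and}\qquad D=\int_Y|du|^2\,d\mu_\rho .
$$
Below, all constants are independent of $\rho$ and $u$, and $o(1)$ refers to $\rho\to\infty$.

1. Let $Z_\rho$ be the part of the box with $|z|\ge\rho$. This set is connected, and vertical segments going upward remain in it until they reach the top. Hence the analog of \eqref{trace} holds on $Z_1$ for the model. Together with Rellich's theorem, it shows that $H^1(Z_1,y^mdz)$ embeds compactly in $L^2(Z_1,y^{m-1}dz)$. The resulting Poincar\'e inequality scales to
\begin{equation}\label{poincare}
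   \int_{Z_\rho}y^{m-1}(u-\bar u)^2\,dz\le C\rho D .
\end{equation}
We also have $\int_{Z_\rho}y^{m-1}dz=C\rho^{a+1}$. In the notation of Lemma \ref{cutoff}, partial integration gives
$$
   \int\big(\Div(y^mE)+y^{m-1}F\big)u^2\,dz=-2\int y^mu\langle E,du\rangle\,dz+\int y^{m-1}Fu^2\,dz .
$$
There is no boundary term, by \eqref{trace}. We write $u=\bar u+(u-\bar u)$ and apply \eqref{poincare}. Then the right-hand side equals
\begin{equation}\label{error}
   \big(-\mass+o(1)\big)\bar u^2+O\big(\rho^{a/2-\tau}|\bar u|D^{1/2}+\rho^{-\tau}D\big)=-\mass\,\bar u^2+o(1)(\bar u^2+D).
\end{equation}

2. Fix a large $r_0$. For $r_0\le r\le r'\le\min(2r,\rho)$, the weight is comparable to $r^m$ on the convex hull of $B_r$ and $B_{r'}$. So the ordinary Poincar\'e inequality gives $|u_r-u_{r'}|\le Cr^{-a/2}D^{1/2}$. Since $a>0$, summation over dyadic scales yields $|u_{r_0}-\bar u|\le CD^{1/2}$. We combine this with the Poincar\'e inequality on a fixed connected domain in the interior which contains $K$ and $B_{r_0}$. This gives
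$$
   \int_K(u-\bar u)^2\,d\mu\le CD .
$$
For small $\|W\|_\infty$, it follows that
\begin{equation}\label{W-term}
\begin{split}
   \int Wu^2\,d\mu&\ge\bar u^2\int W\,d\mu-C\|W\|_\infty\big(|\bar u|D^{1/2}+D\big)\\
   &\ge\bar u^2\Big(\int W\,d\mu-C_K\|W\|^2_\infty\Big)-D .
\end{split}
\end{equation}
The constants in this step depend on the metric only through $C^0$ bounds.

3. For large $\rho$, it holds $\chi_\rho S_m\ge W$. Hence Lemma \ref{cutoff}, \eqref{error} and \eqref{W-term} imply
$$
   \cQ(u)\ge\big(c-1-o(1)\big)D+\Big(\int W\,d\mu-C_K\|W\|^2_\infty-\mass-o(1)\Big)\bar u^2 .
$$
Recall that $c>4$. If \eqref{quant-ineq} fails, then $\cQ(u)>0$ for all $u\ne0$ once $\rho$ is large. This contradicts Lemma \ref{not-positive}.
\end{proof}

\section{The case of vanishing mass. Proofs of Theorem \ref{main} and Corollary \ref{green}}\label{rigid}

\begin{lem}\label{ricci}
If $S_m\ge0$ and $\mass=0$, then $v\Ric=m\Hess v$.
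\end{lem}

\begin{proof}
Let $0\le\varphi\le1$ be continuous, with compact support in the interior. We apply Proposition \ref{quant} to $W=t\varphi S_m$ for small $t>0$. It gives $t\int\varphi S_m\,d\mu\le Ct^2$. Hence $S_m\equiv0$.

Now let $\dot g$ have compact support in the interior. The pair $(g+t\dot g,v)$ has mass zero. Its weighted scalar curvature $W_t$ has compact support and is $O(t)$. Proposition \ref{quant} gives
$$
   \int W_t\,v^mdvol_{g+t\dot g}\le Ct^2
$$
for small $t$ of either sign. So the derivative \eqref{first-var} vanishes for all $\dot g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to consider the case $\mass=0$. We use weighted volume comparison (see \cite{Qian}) centered at a boundary point $p$.

By Lemma \ref{ricci}, $\Hess v$ vanishes on $M$. Thus $M$ is totally geodesic and hence locally convex, so that shortest paths in $X$ are geodesics. Along a unit speed geodesic, $v$ satisfies a linear equation $v''=m^{-1}\Ric(\partial_r,\partial_r)\,v$. Therefore, a geodesic which is tangent to $M$ at some time lies in $M$. Since $X$ is complete, every interior point is joined to $p$ by a minimizing geodesic which meets $M$ only at $p$ and is transversal there.

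For an inward unit vector $\xi$ at $p$, let $\ell(\xi)$ be the supremum of the times up to which the corresponding geodesic minimizes and stays in the interior. For $r<\ell(\xi)$, let $\mathcal A(r,\xi)$ be the density of $\mu$ in polar coordinates, and let $L$ be the shape operator of the distance sphere. Then
$$
   \theta:=\partial_r\log\mathcal A=\tr L+m\frac{\partial_rv}v .
$$
The Riccati equation, Lemma \ref{ricci} and the Cauchy--Schwarz inequality give
\begin{equation}\label{riccati}
   \partial_r\theta=-|L|^2-m\Big(\frac{\partial_rv}v\Big)^2\le-\frac{\theta^2}{n+m}.
\end{equation}
As $r\to0$, we have $\theta\to\infty$ and $\mathcal A/r^{n+m}\to dv(\xi)^m$. Hence $\theta\le(n+m)/r$, and $\mathcal A/r^{n+m}$ is nonincreasing. Consequently, the ratio
$$
   \mu\big(B(p,r)\big)/r^{n+m+1}
$$
is nonincreasing. Since $|dv|=1$ at $p$, its limit as $r\to0$ is its value in the model. By asymptotic flatness, it has the same limit as $r\to\infty$.

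So the ratio is constant. For almost every $\xi$, it follows that $\ell(\xi)=\infty$, that $\theta=(n+m)/r$ and that equality holds in \eqref{riccati}. This means that $L=r^{-1}\operatorname{Id}$ and $v=r\,dv(\xi)$. By continuity, the same is true for all inward $\xi$. Thus $\exp_p$ is an isometry from the open half-space in $T_pX$ onto the interior of $X$, and it pulls back $v$ to the linear function $dv_p$. It extends to an isometry of the metric completions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{green}]
Let $m=1-2\gamma>0$ and $X=\overline X\setminus\{p\}$. Then $a=n+m-1$, and \eqref{bridge-2} shows that
$$
   v^2S_m(g,v)=\scal_{g_+}+n(n+1)\ge0 .
$$
The inversion $z\mapsto z/|z|^2$ preserves $y^{-2}\delta$ and interchanges $y^{a/2}|z|^{-a}$ and $y^{a/2}$. In the inverted coordinates, we therefore have
$$
   k=O'(|z|^{-a-\kappa}),\qquad \beta=\frac{2A}a|z|^{-a}+O'\big(|z|^{-a-\min(\kappa,a)}\big).
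$$
Hence $(X,g,v)$ is asymptotically flat of order $a$, and
$$
   \mass=4(n+m)A\int_{|z|=1,\,y>0}y^m .
$$
Now Theorem \ref{main} gives $A\ge0$. If $A=0$, then $g_+=v^{-2}g$ is isometric to $y^{-2}\delta$.
\end{proof}

\section{Negative values of $m$ and the proof of Theorem \ref{counter}}\label{negative}

In this section, $-n<m<0$, and $\Delta$, $\Delta_m$ and all norms refer to the model. For a function $\psi$, we set
$$
   \mathcal R(\psi)=-2(n+m)\Delta_m\psi-(n+m)a|d\psi|^2 .
$$
By \eqref{CTL}, this equals $e^{2\psi}S_m(e^{2\psi}\delta,e^\psi y)$. All these pairs compactify the hyperbolic metric. We now replace that metric by $g_+=e^{-2f}y^{-2}\delta$, and choose a compactification in which no second derivatives of $f$ occur.

\begin{lem}\label{ansatz}
Let $\alpha=\psi-\frac m{n+m}f$, $g=e^{2\alpha}\delta$ and $v=e^{\alpha+f}y$. Then
\begin{equation}\label{ansatz-id}
\begin{split}
   e^{2\alpha}S_m(g,v)={}&\mathcal R(\psi)-\frac{mn}{n+m}|df|^2-2m\langle df,d\psi\rangle\\
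   &-\frac{2m}y\partial_yf+m(m-1)\frac{e^{-2f}-1}{y^2}.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
The definition \eqref{Sm} gives
$$
   S_m(\delta,e^fy)=-2m\Delta f-m(m+1)\Big(|df|^2+\frac2y\partial_yf\Big)+m(m-1)\frac{e^{-2f}-1}{y^2}.
$$
By \eqref{CTL}, we obtain $e^{2\alpha}S_m(g,v)$ by adding
$$
   -2(n+m)\Big(\Delta\alpha+m\langle df,d\alpha\rangle+\frac my\partial_y\alpha\Big)-(n+m)a|d\alpha|^2 .
$$
The terms $\Delta f$ cancel. The coefficient of $|df|^2$ is
$$
   -m(m+1)+2m^2-\frac{am^2}{n+m}=-\frac{mn}{n+m}.
$$
The coefficients of $\langle df,d\psi\rangle$ and $y^{-1}\partial_yf$ are $-2m(n+m)+2am=-2m$ and $-2m(m+1)+2m^2=-2m$, respectively.
\end{proof}

The number $\kappa_0=-mn/(n+m)$ is positive exactly for $-n<m<0$. In this range, rapid oscillations of $f$ create positive curvature.

\begin{prop}\label{flex}
Let $B$ be an open ball whose closure lies in $\{y>0\}$. Let $\psi_0$ be smooth on $\R^{n+1}_+$, with $\mathcal R(\psi_0)\ge0$ outside $B$ and $\mathcal R(\psi_0)>0$ on $\partial B$. Then there is a smooth pair $(g,v)$, with $g$ conformal to $\delta$, which equals $(e^{2\psi_0}\delta,e^{\psi_0}y)$ outside $B$ and satisfies $S_m>0$ on $\overline B$.
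\end{prop}

\begin{proof}
We choose $\varphi\in C_c^\infty(B)$ so that $\mathcal R(\psi_0)+\frac12\kappa_0\varphi^2>0$ on $\overline B$. For $j\ge1$, we set
$$
   f=j^{-1}\varphi\sin(jx_1),\qquad \psi=\psi_0+j^{-2}\big(p_1\cos(jx_1)+p_2\cos(2jx_1)\big),
$$
where
$$
   p_1=\frac{m\,\varphi\,\partial_1\psi_0}{n+m}\qquad\text{and}\qquad p_2=-\frac{\kappa_0\varphi^2}{16(n+m)}.
$$
Up to errors which are $O(1/j)$ uniformly on $\overline B$, the second line of \eqref{ansatz-id} vanishes, and
\begin{align*}
   \mathcal R(\psi)&=\mathcal R(\psi_0)+2(n+m)\big(p_1\cos(jx_1)+4p_2\cos(2jx_1)\big),\\
   \kappa_0|df|^2&=\tfrac12\kappa_0\varphi^2\big(1+\cos(2jx_1)\big),\\
   -2m\langle df,d\psi\rangle&=-2m\,\varphi\,\partial_1\psi_0\cos(jx_1).
\end{align*}
The oscillating terms cancel in the sum. Thus
$$
   e^{2\alpha}S_m=\mathcal R(\psi_0)+\tfrac12\kappa_0\varphi^2+O(1/j),
$$
which is positive on $\overline B$ for large $j$.
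\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $z_0=(0,2)$. We define
$$
   \Phi=\exp\Big(-\frac1{1-|z-z_0|^2}\Big)\quad\text{for }|z-z_0|<1,
$$
and $\Phi=0$ elsewhere. As $|z-z_0|$ increases to $1$, the function $\Delta\Phi$ is positive and $|d\Phi|=o(\Delta\Phi)$. Hence there is $r_1\in(\frac12,1)$ such that $\Delta_m\Phi>0$ and $\mathcal R(-\Phi)>0$ for $r_1\le|z-z_0|<1$. Let $B$ be the ball of radius $r_1$ around $z_0$. Proposition \ref{flex} with $\psi_0=-\Phi$ proves (i).

Now let $-1<m<0$, so that $a>0$. Let $s=n-a/2$, and let $q=(|z|^2+4)/4y$ be the hyperbolic cosine of the hyperbolic distance from $z_0$. For functions of $q$, the eigenvalue equation $\Delta_{y^{-2}\delta}u+s(n-s)u=0$ reads
$$
   (q^2-1)u''+(n+1)qu'+s(n-s)u=0 .
$$
It has the solution $u=\sum_{j\ge0}c_jq^{-a/2-2j}$, where $c_0=1$ and
$$
   2j(2j+m-1)\,c_j=\Big(\frac a2+2j-2\Big)\Big(\frac a2+2j-1\Big)c_{j-1}.
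$$
The factor on the left does not vanish since $m>-1$, and the series converges for $q>1$. Consequently,
$$
   G=(4y)^{-a/2}u=(|z|^2+4)^{-a/2}\sum_{j\ge0}c_j\Big(\frac{4y}{|z|^2+4}\Big)^{2j}
$$
is smooth on $\R^{n+1}_+\setminus\{z_0\}$ and even in $y$. By \eqref{bridge-2} and \eqref{CTL-u}, it satisfies $\Delta_mG=0$. At infinity, $G=|z|^{-a}+O(|z|^{-a-2})$, with corresponding bounds for all derivatives.

Let $\tilde G$ be a smooth function on $\R^{n+1}_+$ which equals $G$ for $|z-z_0|\ge\frac12$. For small $\varepsilon>0$, we set
$$
   U=1-\varepsilon(\tilde G+\Phi)>0\qquad\text{and}\qquad\psi_0=\frac2a\log U .
$$
Outside $B$, it holds $\mathcal R(\psi_0)=c\,\varepsilon\,U^{-1}\Delta_m\Phi$. So Proposition \ref{flex} applies. It yields a pair with $S_m\ge0$, and $S_m=0$ for $|z-z_0|\ge1$. This pair is asymptotically Schwarzschild with $b=-4\varepsilon/a$. The rescaled pairs $(t^2g,tv)$, $t>0$, realize all negative values of $b$.

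Finally, outside $B$ we have
\begin{align*}
   |dv|_g^2&=1+2y\,\partial_y\psi_0+y^2|d\psi_0|^2,\\
   \Hess_gv&=e^{\psi_0}\Big(y\big(\partial^2\psi_0-d\psi_0\otimes d\psi_0\big)+\big(\partial_y\psi_0+y|d\psi_0|^2\big)\delta\Big).
\end{align*}
Near $y=0$, the function $\psi_0$ is even in $y$, and its second derivatives are $O((1+|z|)^{-a-2})$. Hence $\partial_y\psi_0=O(y(1+|z|)^{-a-2})$. Since $a+2=n+m+1$, this proves \eqref{bdry-small}.
\end{proof}

\section{Appendix. Comparison with \cite{ALW} and the proof of Corollary \ref{conj}}

First, let $0<m<1$. The conjectures in \cite{ALW} assume that $g$ and $v$ are smooth, that $dv\ne0$ on $M$ and that $S_m\in L^1(\mu)$. If $|dv|\ne1$ at some point of $M$, then \eqref{Sm} shows that $v^m|S_m|$ is comparable to $v^{m-2}$ near that point. This is not integrable. Hence $|dv|=1$ on $M$.

An asymptotically Schwarzschild space is asymptotically flat of order $a>a/2$. The definition of the mass in \cite{ALW} contains, besides \eqref{mass}, an integral over $\{|z|=\rho,\ y=t\}$. That integral carries the factor $t^m$ and disappears as $t\to0$. Thus, Theorem \ref{main} gives the inequality and the rigidity assertion of Conjecture 1.3. Conversely, the model has mass zero in every admissible chart by \cite[Theorem 1.1]{ALW}. Conjecture 1.5 is the special case in which $(g,v)$ equals the model outside a compact set. The hypotheses on the level sets of $v$ are not needed.

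Now let $-1<m<0$. The pair in Theorem \ref{counter}(i) coincides with the model near $M$ and near infinity. So it has mass zero, and it satisfies all hypotheses of both conjectures, including those on the level sets of $v$. It is not isometric to the model since $S_m\not\equiv0$. This disproves both conjectures and completes the proof of Corollary \ref{conj}.

The pairs in Theorem \ref{counter}(ii) show that the mass can even be negative. Their negative mass is not caused by a boundary contribution. Indeed, by \eqref{bdry-small} and $m>-1$, the products of $t^m$ with the mean curvature of $\{v=t\}$ and with $(1-|dv|)/v$ tend to zero as $t\to0$, both uniformly and in $L^1(\{v=t\})$.

\end{document}
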